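\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand\EE{\mathbb{E}}
\newcommand\NN{\mathbb{N}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\cF{\mathcal{F}}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf{1}}
\newcommand\diag{\operatorname{diag}}

\begin{document}

\title[Kimura diffusions]{A short proof of existence, uniqueness and the strong
Markov property for Kimura diffusions with singular drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.~Pop proved that Kimura equations on $[0,\infty)^n\times\RR^m$ with power-type
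singularities in the drift have strong Markov solutions, unique in law among
Markov processes. We give a short proof that relies only on general facts of
stochastic analysis. The Schauder theory of Kimura operators is replaced by an
elementary bound for the Poisson distribution. The two verifications of Novikov's
condition are replaced by one first-moment estimate, which does not involve the
Markov property. As a result, we obtain uniqueness among all weak solutions, and
for a wider range of singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:Introduction}
Kimura diffusions describe the evolution of gene frequencies in a large
population. Let $n,m\geq0$ be integers with $d:=n+m\geq1$, and let
$S:=(0,\infty)^n\times\RR^m$. For $z=(x,y)\in\bar S$, set
$$
s(z)=\diag(s_1(z),\ldots,s_d(z)):=\diag(\sqrt{x_1},\ldots,\sqrt{x_n},1,\ldots,1).
$$
The Kimura equation with singular drift, for a process $Z=(X,Y)$ in $\bar S$, is
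\begin{equation}
\label{eq:singular}
dZ(t)=\big(b+s\xi\big)(Z(t))\,dt+(s\sigma)(Z(t))\,dW(t).
\end{equation}
The vector $b$ and the matrix $a:=\frac12\sigma\sigma^*$ are H\"older continuous,
while the vector $\xi$ is only measurable and may blow up like $x_j^{-q}$ at the
face $\{x_j=0\}$. One obtains \cite[Equation (1.1)]{Pop} by taking
\begin{equation}
\label{eq:dictionary}
b_{n+l}=e_l,\qquad \xi_k(z)=\sum_{j=1}^n f_{kj}(z)h_{kj}(x_j).
\end{equation}
The case $\xi\equiv0$ is called the standard Kimura equation.

The main results of Pop \cite[Theorems 3.4 and 3.8]{Pop} state that, from every
point of $\bar S$, equation \eqref{eq:singular} has a strong Markov weak solution,
and that any two Markov solutions have the same law. We prove them in a stronger
form: weak solutions exist (Theorem \ref{thm:Existence}), and \emph{all} weak
solutions from a given point have the same law and are strong Markov (Theorem
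\ref{thm:Uniqueness}). Our hypotheses follow from those of \cite{Pop}, as we check
in Remarks \ref{rmk:standard} and \ref{rmk:singular}.

\subsection{Outline of the article}
In \S\ref{sec:standard} we treat the standard equation. When its coefficients are
frozen, the starting point of each degenerate coordinate enters the transition law
only as the parameter of a Poisson variable. This gives all the derivative bounds
at once (Lemma \ref{lem:derivatives}). A H\"older estimate for the resolvent
follows (Lemma \ref{lem:resolvent}), and then uniqueness, by perturbation.

In \S\ref{sec:singular} we bound $\EE\int_0^T\sum_iX_i^{-2q}\,dt$ for processes in
which the singular drift is switched on and off arbitrarily (Lemma
\ref{lem:occupation}). This one bound justifies both adding and removing the
singular drift by Girsanov's Theorem (Lemma \ref{lem:Girsanov}). Adding it gives
existence, removing it gives uniqueness, and uniqueness gives the strong Markov
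property.

\subsection{Applications of the main results}
Equation \eqref{eq:singular} with a logarithmic singularity is an ingredient in
the proof by Epstein and Pop of the Harnack inequality for Kimura operators
\cite{EP}. By Theorem \ref{thm:Uniqueness}, the diffusion with logarithmic drift
constructed in \cite{Pop} is characterized by its equation alone. A process
obtained as a limit, or by a change of measure, can be identified with it without
first being shown to be Markov.

\subsection{Comparison with previous research}
The proof in \cite{Pop} has three parts. Uniqueness for the standard equation is
deduced from the solvability of the parabolic problem with variable coefficients
in anisotropic H\"older spaces, which is imported from \cite{PopSchauder} and
builds on the monograph \cite{EM}. Novikov's condition is then verified for each
of the two equations by Khas'minskii's Lemma, and this step needs the Markov
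hypothesis. Finally, the strong Markov property is carried through the change of
measure by a separate computation. Our proof needs no solvability theory, no
exponential moments and no such computation, and it uses no earlier result on
Kimura operators with variable coefficients. From \cite{Pop} we keep two ideas:
the use of Girsanov's Theorem, and a test function that behaves like $x_i^{1-2q}$.

The scheme of \S\ref{sec:standard}, which is to perturb independent squared Bessel
processes in a H\"older norm and then localize as in \cite{SV}, is due to Bass and
Perkins \cite{BP}. They treat the case $m=0$, $\xi\equiv0$, in weighted H\"older
spaces; see \cite{ABBP} for continuous coefficients. We use instead the metric of
Epstein and Mazzeo \cite{EM}. Estimates like Lemmas \ref{lem:resolvent} and
\ref{lem:derivatives} appear in \cite{BP,EM}, and what we offer is a short
derivation. The passage from supremum bounds on a semigroup to H\"older bounds on
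its resolvent follows the method of Lunardi \cite{Lunardi} and of Athreya, Bass
and Perkins \cite{ABP}. The stopping argument in Lemma \ref{lem:Girsanov} is also
classical; see Ruf \cite{Ruf} and the references there. The ingredient that
removes the Markov hypothesis is Lemma \ref{lem:occupation}, a version of
\cite[Lemmas 3.6 and 3.10]{Pop} that is uniform enough for this stopping argument.

\subsection{Notations and conventions}
\label{subsec:conventions}
We write $\|\cdot\|$ for the supremum norm, and $C$ for constants that may change
from line to line. Weak solutions are continuous, take values in $\bar S$, and
have a drift that is a.s.\ locally integrable in time. The function $\xi$ is given
arbitrary finite Borel values on $\partial S$. We extend all coefficients by zero
outside $\bar S$. A solution of the extended equation is constant while it is
outside $\bar S$, so it cannot leave $\bar S$. Thus results stated on $\RR^d$
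apply to our equations.

Let $L$ be a diffusion operator on $\RR^d$ with Borel coefficients. Its (local)
martingale problem is \emph{well-posed} if it has exactly one solution for each
initial law. Besides It\^o's calculus, we use the following general facts.
\begin{enumerate}
\item[(F1)] The solutions of the martingale problem are the laws of the weak
solutions of the associated equation. If there is exactly one solution $\PP^z$
from each point $z$, then $z\mapsto\PP^z$ is measurable and $\int\PP^z\mu(dz)$ is
the only solution with initial law $\mu$
\cite[Theorems 21.7 and 21.10]{Kallenberg}.
\item[(F2)] If the coefficients are continuous and grow at most linearly, there is
a solution for each initial law \cite[Theorem 5.3.10]{EK}.
\item[(F3)] Suppose that the coefficients are locally bounded and that there is a
solution for each initial law. The problem is well-posed if any two solutions with
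the same initial law have the same one-dimensional marginals
\cite[Theorem 4.4.2]{EK}. It is also well-posed if, near each point, $L$ agrees
with an operator with locally bounded coefficients whose problem is well-posed
\cite[Theorems 4.6.1 and 4.6.2]{EK}, \cite[\S A.3]{Priola}.
\item[(F4)] If $Z$ is a continuous semimartingale with
$d\langle Z\rangle(t)=\Sigma(t)\,dt$, and $N\subset\RR^d$ is a Borel set of
Lebesgue measure zero, then
$\int_0^\infty\one_{\{Z(t)\in N,\ \det\Sigma(t)>0\}}\,dt=0$ a.s. This follows by
stopping from Krylov's estimate \cite[Lemma 4.2]{Krylov}, or from the occupation
times formula when $d=1$.
\end{enumerate}
Fact (F4) is needed only because the bound on $\xi$ is assumed almost everywhere.

\section{Standard Kimura diffusions}
\label{sec:standard}
In this section $\xi\equiv0$, and the generator of \eqref{eq:singular} is
$$
\widehat L=\sum_{k,l=1}^d a_{kl}\,s_ks_l\,\partial_k\partial_l
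+\sum_{k=1}^d b_k\,\partial_k .
$$

\subsection{Existence of weak solutions}

\begin{assump}[Coefficients of the standard equation]
\label{assump:standard}
The matrix $\sigma$ is Borel, and:
\begin{enumerate}
\item[1.] The functions $a$ and $b$ are bounded and locally H\"older continuous on
$\bar S$.
\item[2.] The matrix $a(z)$ is positive definite for every $z\in\bar S$.
\item[3.] For $i\leq n$, on the face $\{x_i=0\}$ we have $b_i\geq0$, and
$a_{ik}=0$ for all $k\neq i$.
\end{enumerate}
\end{assump}

\begin{rmk}[Relation to the hypotheses of Pop]
\label{rmk:standard}
Suppose that \cite[Assumption 2.4]{Pop} holds; we use its notation in this remark.
Its H\"older conditions give item 1, since the anisotropic distance is locally at
most $C|z-z'|^{1/2}$. Item 3 holds since $b_i\geq0$ on $\{x_i=0\}$ is assumed, and
the off-diagonal entries in row $i$ of $a$ carry the factor $\sqrt{x_i}$.

For item 2, let $I:=\{i:x_i\leq1\}$ and let $Q(\zeta)\geq\lambda|\zeta|^2$ be the
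strict ellipticity condition assumed there. On coordinate vectors it gives
$\alpha_{ii}\geq\lambda$ for $i\in I$. (The functions $\tilde\alpha_{ij}$ are
introduced for $i\neq j$; the same bound is used in \cite[Remark 3.3]{Pop}.) Given
$v\in\RR^d$, put $\zeta_k=s_kv_k$ for $k\in I$, and $\zeta_k=v_k/s_k$ otherwise.
Then
$$
v\cdot a(z)v=Q(\zeta)+\sum_{i\in I}(1-x_i)\alpha_{ii}(z)v_i^2
\geq\frac{\lambda|v|^2}{1+|x|}.
$$
\end{rmk}

\begin{prop}[Existence for the standard equation]
\label{prop:existence}
Under Assumption \ref{assump:standard}, the martingale problem for $\widehat L$
has a solution for each initial law on $\bar S$.
\end{prop}

\begin{proof}
For this proof, extend the coefficients continuously to $\RR^d$ by evaluating them
at $(x_1^+,\ldots,x_n^+,y)$, and apply (F2). On a time interval where $X_i<0$, the
martingale part of $X_i$ is constant and its drift is nonnegative. Hence $X_i$
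never becomes negative.
\end{proof}

\subsection{Anisotropic H\"older estimates}
\label{subsec:Holder}
Let $\rho$ be the Euclidean distance on $\bar S$ in the coordinates
$(\sqrt{x_1},\ldots,\sqrt{x_n},y)$. For $\gamma\in(0,1)$, let $[g]_\gamma$ be the
$\gamma$-H\"older seminorm with respect to $\rho$, and let
$\|g\|_\gamma:=\|g\|+[g]_\gamma$. This norm is submultiplicative.

Fix $\beta\in\RR^d$ with $\beta_i\geq0$ for $i\leq n$, and let $P_t$ be the
transition semigroup of
$$
L_0:=\sum_{k=1}^d\big(s_k^2\,\partial_k^2+\beta_k\,\partial_k\big).
$$
The coordinates of this diffusion are independent. Each $Y_l$ is a multiple of a
Brownian motion with drift, and $2X_i$ is a squared Bessel process of dimension
$2\beta_i$. Therefore
$\EE e^{-\lambda X_i(t)}=(1+\lambda t)^{-\beta_i}e^{-\lambda x_i/(1+\lambda t)}$
\cite[\S XI.1]{RY}. Equivalently, the law of $X_i(t)/t$ is
\begin{equation}
\label{eq:Poisson}
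\sum_{k\geq0}\pi_k(x_i/t)\,\mathrm{Gamma}(k+\beta_i),
\qquad \pi_k(r):=e^{-r}\frac{r^k}{k!},
\end{equation}
where $\mathrm{Gamma}(0)$ is the unit mass at $0$.

We call $D=s^\nu\partial^\mu$ a \emph{monomial of weight} $w=2|\mu|-|\nu|$ if the
multi-indices $\mu,\nu\in\NN^d$ satisfy $\nu_k\leq\mu_k$, with equality for $k>n$.
The operators $s_ks_l\partial_k\partial_l$ and $\partial_k$ in $\widehat L$ are
monomials of weight $1$ or $2$. By the product rule, $s_k\partial_k\circ D$ is a
linear combination of monomials of weight $w+1$.

\begin{lem}[Resolvent estimate]
\label{lem:resolvent}
For $\lambda\geq1$ and $\eps>0$, let
$R_{\lambda,\eps}g:=\int_\eps^\infty e^{-\lambda t}P_tg\,dt$. If $D$ is a monomial
of weight $1$ or $2$, then $\|DR_{\lambda,\eps}g\|_\gamma\leq C\|g\|_\gamma$, where
$C=C(\beta,\gamma,d)$.
\end{lem}

We deduce this from a bound in the supremum norm.

\begin{lem}[Derivatives of the model semigroup]
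\label{lem:derivatives}
If $g$ is bounded and Borel and $t>0$, then $P_tg$ is smooth on $\bar S$, and
$\|DP_tg\|\leq C_D\,t^{-w/2}\|g\|$ for every monomial $D$ of weight $w$.
\end{lem}

\begin{proof}
The sequences $\pi(r)$ form a convolution semigroup in $\ell^1(\NN)$, and
$$
\pi_k'(r)=\pi_{k-1}(r)-\pi_k(r)=\frac{k-r}{r}\,\pi_k(r).
$$
The Poisson law has variance $r$, so $\|\pi'(r)\|_{\ell^1}\leq\min(2,r^{-1/2})$.
By the semigroup property, $\pi^{(j)}(r)$ is the $j$-fold convolution of
$\pi'(r/j)$. Hence $\|\pi^{(j)}(r)\|_{\ell^1}\leq C_j\,r^{-l/2}$ for
$0\leq l\leq j$. By \eqref{eq:Poisson}, applying $x_i^{l/2}\partial_{x_i}^j$ to the
law of $X_i(t)$ gives a signed measure of total variation at most
$C_j\,t^{-(2j-l)/2}$. For a Gaussian coordinate, $j$ derivatives give total
variation $C_j\,t^{-j/2}$. The transition law is a product measure, so these bounds
multiply.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:resolvent}]
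By \eqref{eq:Poisson}, $X_i(t)$ has mean $x_i+\beta_it$ and variance
$2x_it+\beta_it^2$. Bound $(\sqrt{X_i}-\sqrt{x_i})^2$ by $X_i+x_i$ if $x_i\leq t$,
and by $(X_i-x_i)^2/x_i$ otherwise. This gives $\EE\rho(Z(t),z)^2\leq Ct$ for
$t\leq1$. Therefore $\|g-P_tg\|\leq Ct^{\gamma/2}\|g\|_\gamma$, an inequality that
is trivial for $t\geq1$.

Let $D$ have weight $w\geq1$. By Lemma \ref{lem:derivatives}, $DP_tg\to0$ as
$t\to\infty$, and telescoping gives
$$
\|DP_tg\|\leq\sum_{j\geq0}\big\|DP_{2^jt}(g-P_{2^jt}g)\big\|
\leq Ct^{(\gamma-w)/2}\|g\|_\gamma .
$$
The same bound holds for $s_k\partial_k\circ D$, with $w+1$ in place of $w$. Up to
constant factors, the $s_k\partial_k$ are the partial derivatives in the
coordinates that define $\rho$. Thus, for $\rho=\rho(z,z')$,
$$
|DP_tg(z)-DP_tg(z')|\leq Ct^{(\gamma-w)/2}\min(1,\rho t^{-1/2})\,\|g\|_\gamma .
$$
For $w\in\{1,2\}$, the function $e^{-t}t^{(\gamma-w)/2}$ is integrable on
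$(0,\infty)$ and is at most $t^{\gamma/2-1}$. Since
$\int_0^\infty t^{\gamma/2-1}\min(1,\rho t^{-1/2})\,dt=C\rho^\gamma$, the lemma
follows on integrating the last two displays against $e^{-\lambda t}\,dt$.
\end{proof}

\subsection{Uniqueness}

\begin{prop}[Uniqueness for the standard equation]
\label{prop:uniqueness}
Under Assumption \ref{assump:standard}, the martingale problem for $\widehat L$ is
well-posed.
\end{prop}

\begin{proof}
Fix $z^0\in\bar S$. By Proposition \ref{prop:existence} and (F3), it is enough to
find an operator $\widetilde L$ that agrees with $\widehat L$ near $z^0$ and has a
well-posed martingale problem.

\setcounter{step}{0}
\begin{step}[Freezing the coefficients]
If $x_i^0>0$, we count $x_i$ among the $y$-variables and absorb $\sqrt{x_i}$ into
$a$. This preserves Assumption \ref{assump:standard} near $z^0$. After a
translation in $y$, we may thus assume that $z^0=0$. By item 3 of the assumption,
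the first $n$ rows of $a(0)$ vanish off the diagonal. Rescaling each $x_i$ and
changing $y$ linearly, we may assume that $a(0)$ is the identity. Define $L_0$
with $\beta=b(0)$ and, for small $r>0$, set
$$
\widetilde L:=L_0+\chi\,(\widehat L-L_0),\qquad
\chi(z):=\min\big\{1,(2-\rho(z,0)/r)^+\big\}.
$$
The coefficients of $\widetilde L$ satisfy Assumption \ref{assump:standard}, so
solutions exist by Proposition \ref{prop:existence}.

We have $\widehat L-L_0=\sum_Dc_DD$, a finite sum over monomials of weight $1$ or
$2$. Each $c_D$ vanishes at $0$ and, for some $\gamma\in(0,1/2)$, is
$2\gamma$-H\"older continuous near $0$ with respect to $\rho$. Hence
$\|\chi c_D\|\leq Cr^{2\gamma}$ and $[\chi c_D]_{2\gamma}\leq C$. The inequality
$[g]_\gamma^2\leq2\|g\|[g]_{2\gamma}$ then gives
$\|\chi c_D\|_\gamma\leq Cr^\gamma$. By Lemma \ref{lem:resolvent}, we can fix $r$
so that
\begin{equation}
\label{eq:contraction}
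\|(\widetilde L-L_0)R_{\lambda,\eps}g\|_\gamma\leq\tfrac12\|g\|_\gamma,
\quad\forall\,\lambda\geq1,\quad\forall\,\eps>0.
\end{equation}
\end{step}

\begin{step}[Comparison of two solutions]
Take two solutions for $\widetilde L$ with the same initial law. For
$\lambda\geq1$, put
$$
\Theta(g):=\int_0^\infty e^{-\lambda t}\big(\EE_1g(Z(t))-\EE_2g(Z(t))\big)\,dt,
\qquad |\Theta|:=\sup_{\|g\|_\gamma\leq1}|\Theta(g)|\leq2 .
$$
Let $\|g\|_\gamma\leq1$ and $v:=R_{\lambda,\eps}g$. By Lemma
\ref{lem:derivatives}, $v$ is smooth on $\bar S$, and $v$ and $\widetilde Lv$ are
bounded. It\^o's rule gives $\Theta(\lambda v-\widetilde Lv)=0$. The backward
equation $\partial_tP_tg=L_0P_tg$ gives
$\lambda v-L_0v=e^{-\lambda\eps}P_\eps g$. So, by \eqref{eq:contraction},
$$
e^{-\lambda\eps}|\Theta(P_\eps g)|=|\Theta((\widetilde L-L_0)v)|
\leq\tfrac12|\Theta| .
$$
Letting $\eps\downarrow0$, we find $|\Theta|\leq\frac12|\Theta|$. Thus $\Theta=0$
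for every $\lambda\geq1$. By uniqueness of Laplace transforms and continuity in
$t$, the two solutions have the same one-dimensional marginals, and (F3) applies.
\qedhere
\end{step}
\end{proof}

\section{Kimura diffusions with singular drift}
\label{sec:singular}
We now return to equation \eqref{eq:singular}, and compare it with the standard
equation by a change of measure.

\subsection{Existence of weak solutions}

\begin{assump}[Coefficients of the singular equation]
\label{assump:singular}
Assumption \ref{assump:standard} holds, and there are constants $q\in(0,1/2)$ and
$c,r_0,\Lambda>0$ such that:
\begin{enumerate}
\item[1.] For $i\leq n$, we have $b_i-2q\,a_{ii}\geq c$ on $\{x_i\leq r_0\}$.
\item[2.] The function $\xi$ is Borel, and $|\xi(z)|^2\leq\Lambda H(x)$ for a.e.\
$z\in S$, where $H(x):=\sum_{i=1}^nx_i^{-2q}$.
\end{enumerate}
\end{assump}

\begin{rmk}[Relation to the hypotheses of Pop]
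\label{rmk:singular}
In \cite[Assumption 3.1]{Pop} one has $|\sigma_{kl}|\leq K$, $b_i\geq b_0>0$ on
$\{x_i=0\}$, and $q<\min\{1/4,\,b_0/(dK^2)\}$. Then $2q\,a_{ii}\leq qdK^2<b_0$, and
item 1 follows because $b_i$ is uniformly continuous under that assumption. Item 2
follows from \eqref{eq:dictionary} and the a.e.\ bounds $|f|\leq K_0$ and
$|h_{kj}(r)|\leq K_0r^{-q}$. We do not use the further hypothesis of \cite{Pop}
that $\sigma^{-1}f$ is bounded.
\end{rmk}

\begin{thm}[Existence for the singular equation]
\label{thm:Existence}
Under Assumption \ref{assump:singular}, equation \eqref{eq:singular} has a weak
solution on $[0,\infty)$ with $Z(0)=z$, for every $z\in\bar S$.
\end{thm}

We handle the standard and the singular equations together. Consider
\begin{equation}
\label{eq:switched}
dZ(t)=\big(b(Z(t))+s(Z(t))u(t)\big)\,dt+(s\sigma)(Z(t))\,dW(t),
\qquad u(t):=\kappa(t)\xi(Z(t)),
\end{equation}
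where $Z(0)=z$, and $\kappa$ is any progressively measurable process with values
in $\{0,1\}$. Set
$$
\theta:=\sigma^{-1}\xi,\qquad A(t):=\int_0^t|\theta(Z(r))|^2\,dr .
$$

\begin{lem}[Occupation estimate]
\label{lem:occupation}
Under Assumption \ref{assump:singular}, every weak solution of
\eqref{eq:switched} spends zero time in $\partial S$, and satisfies
\begin{equation}
\label{eq:occupation}
\EE\int_0^TH(X(t))\,dt\leq C(1+T),\quad\forall\,T>0,
\end{equation}
where $C$ depends only on the coefficients. Moreover, for fixed $z$ and $T$, we
have $\PP(A(T)\geq k)\to0$ as $k\to\infty$, uniformly over all $\kappa$ and all
solutions.
\end{lem}

\begin{proof}
The estimate comes from the drift inequality of Step \ref{step:drift}. The test
function used there is not smooth at the boundary, and Step \ref{step:boundary}
deals with this.

\setcounter{step}{0}
\begin{step}[Null sets]
\label{step:null}
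Apply It\^o's rule to $\eps(1-e^{-X_i/\eps})$ and let $\eps\downarrow0$. By
dominated convergence, all that remains is
$\int_0^Tb_i(Z)\one_{\{X_i=0\}}\,dt=0$. Since $b_i\geq c$ on $\{x_i=0\}$, no time
is spent in $\partial S$. The diffusion matrix is nondegenerate in $S$, so (F4)
shows that, a.s., $|u|^2\leq|\xi(Z)|^2\leq\Lambda H(X)$ for a.e.\ $t$. This proves
the lemma if $n=0$, so let $n\geq1$.
\end{step}

\begin{step}[The drift inequality]
\label{step:drift}
Let $\psi(r):=\int_0^rv^{-2q}e^{-v}\,dv$, a bounded, increasing, concave function.
While $X_i>0$, the drift of $\psi(X_i)$ is
\begin{equation}
\label{eq:G}
G_i:=\psi'(X_i)\big(b_i-(2q+X_i)a_{ii}+\sqrt{X_i}\,u_i\big)
\geq cX_i^{-2q}-C-\psi'(X_i)\sqrt{X_i}\,|u_i| .
\end{equation}
Here we used item 1 of Assumption \ref{assump:singular} and the boundedness of $a$
and $b$. By Young's inequality, and because $1-4q>-2q$,
$$
\psi'(X_i)\sqrt{X_i}\,|u_i|
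\leq\frac{c}{3\Lambda}u_i^2+CX_i^{1-4q}e^{-2X_i}
\leq\frac{c}{3\Lambda}u_i^2+\frac c3X_i^{-2q}+C .
$$
Summing over $i$, we obtain, for a.e.\ $t$,
\begin{equation}
\label{eq:sumG}
\sum_{i=1}^nG_i\geq\frac c3H(X)-C .
\end{equation}
\end{step}

\begin{step}[Proof of \eqref{eq:occupation}]
\label{step:boundary}
We replace $\sum_i\psi(X_i)$ by a maximum of partial sums, which ignores the
coordinates that are too close to zero. Let $g:=\sum_{i\leq n}\sqrt{X_i}\,|u_i|$
and $\eta:=\min_i\psi(X_i)$. By the definition of a weak solution, $g$ is locally
integrable. Fix $N>0$, and let $\tau:=T\wedge\inf\{t:\int_0^tg\,dr\geq N\}$.

Fix $\delta_0\in(0,\psi(1))$. For $k=1,\ldots,n-1$ in turn, let $C_k$ be the
maximum of $\psi'$ on $\{\psi\geq\delta_{k-1}/2\}$, and choose
$\delta_k\in(0,\delta_{k-1}/2]$ so that
\begin{equation}
\label{eq:delta}
C_k\,\EE\int_0^\tau g\,\one_{\{\eta\leq\delta_k\}}\,dt\leq1 .
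\end{equation}
This is possible by Step \ref{step:null} and dominated convergence. Put
$\delta_n:=0$. Let $\tilde\psi\in C^2([0,\infty))$ equal $\psi$ on
$\{\psi\geq\delta_{n-1}/4\}$, and take values in $[0,\delta_{n-1}/2)$ elsewhere.
Define
$$
F:=\max_{J\subseteq\{1,\ldots,n\}}F_J,\qquad
F_J:=\delta_{|J|}+\sum_{i\in J}\tilde\psi(X_i).
$$
Then $0\leq F\leq(n+1)\|\psi\|$. Repeated use of Tanaka's formula for
$U\vee V=U+(V-U)^+$ gives $dF\geq\sum_J\one_{\{J(t)=J\}}\,dF_J$, where $J(t)$ is the
first maximizing set in a fixed ordering.

Suppose that $J$ is maximizing, and let $k=|J|$. For $i\in J$, comparison with
$J\setminus\{i\}$ gives $\tilde\psi(X_i)\geq\delta_{k-1}/2$. Hence
$\tilde\psi=\psi$ near $X_i$, and the drift of $F_J$ is $\sum_{i\in J}G_i$. There
are two cases.
\begin{itemize}
\item If $k=n$, the drift satisfies \eqref{eq:sumG}.
\item If $k<n$, comparison with $J\cup\{j\}$, where $j\notin J$, gives
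$\tilde\psi(X_j)\leq\delta_k$, and so $\eta\leq\delta_k$. The drift is zero if
$k=0$, and is at least $-C-C_kg$ otherwise, by \eqref{eq:G}.
\end{itemize}
In particular, $k=n$ whenever $\eta>\delta_0$. The stochastic integrals have
bounded integrands, so taking expectations and using \eqref{eq:delta} gives
$$
\frac c3\,\EE\int_0^\tau H(X)\one_{\{\eta>\delta_0\}}\,dt\leq(n+1)\|\psi\|+CT+n .
$$
The right-hand side does not depend on $\delta_0$ or $N$. Letting
$\delta_0\downarrow0$ and $N\to\infty$ proves \eqref{eq:occupation}.
\end{step}

\begin{step}[The bound on $A(T)$]
The processes $\sqrt{1+X_i}$ and $Y_l$ have bounded dispersion coefficients, and
drifts bounded by $C(1+|u|)\leq C(1+H(X))$. By \eqref{eq:occupation} and Doob's
inequality, $\PP(\sup_{t\leq T}|Z(t)|>R)\to0$ as $R\to\infty$, uniformly over all
$\kappa$ and all solutions. Since $a$ is continuous and positive definite,
$\sigma^{-1}$ is locally bounded on $\bar S$. Thus $A(T)\leq C_R\int_0^TH(X)\,dt$ on
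$\{\sup_{t\leq T}|Z(t)|\leq R\}$, and the last assertion follows from
\eqref{eq:occupation} and Markov's inequality.
\qedhere
\end{step}
\end{proof}

\begin{lem}[Adding and removing the singular drift]
\label{lem:Girsanov}
Suppose that Assumption \ref{assump:singular} holds, and that $(Z,W)$ solves
\eqref{eq:switched} under $\PP$, with a constant $\kappa\in\{0,1\}$. Then
$$
M(t):=\exp\Big((1-2\kappa)\int_0^t\theta(Z(r))\cdot dW(r)-\frac12A(t)\Big)
$$
is a positive martingale. There is a weak solution of \eqref{eq:switched} on
$[0,\infty)$, with $1-\kappa$ in place of $\kappa$, whose law on each interval
$[0,T]$ is the law of $Z$ under $M(T)\,d\PP$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:occupation}, $A$ is finite, so $M$ is a positive local
martingale. Let $\tau_k:=T\wedge\inf\{t:A(t)\geq k\}$. Since $A(\tau_k)\leq k$, the
measure $d\QQ_k:=M(\tau_k)\,d\PP$ is a probability. By Girsanov's Theorem, $Z$
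solves \eqref{eq:switched} under $\QQ_k$, with the switch equal to $1-\kappa$ up to
time $\tau_k$ and to $\kappa$ afterwards. The uniformity in Lemma
\ref{lem:occupation} gives
$$
\EE M(T)\geq\EE\big[M(\tau_k)\one_{\{A(T)<k\}}\big]=\QQ_k(A(T)<k)\to1,
\quad\hbox{as }k\to\infty.
$$
Hence $M$ is a martingale. The laws of $Z|_{[0,T]}$ under $M(T)\,d\PP$ are
therefore consistent, and define a law on $C([0,\infty);\bar S)$. By Girsanov's
Theorem, it solves the martingale problem corresponding to $1-\kappa$, and (F1)
provides the weak solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Existence}]
Apply Lemma \ref{lem:Girsanov} with $\kappa=0$ to the weak solution given by
Proposition \ref{prop:existence} and (F1).
\end{proof}

\subsection{Uniqueness and the strong Markov property}

\begin{thm}[Uniqueness and the strong Markov property for the singular equation]
\label{thm:Uniqueness}
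Suppose that Assumption \ref{assump:singular} holds, and let $z\in\bar S$. All
weak solutions of \eqref{eq:singular} with $Z(0)=z$ have the same law $\PP^z$. Each
of them is a strong Markov process with respect to the filtration on which it is
defined.
\end{thm}

\begin{proof}
Let $(Z,W)$ be a weak solution on $(\Omega,\{\cF_t\}_{t\geq0},\PP)$. Apply Lemma
\ref{lem:Girsanov} with $\kappa=1$, and set $d\QQ:=M(T)\,d\PP$. By Proposition
\ref{prop:uniqueness}, the law of $Z|_{[0,T]}$ under $\QQ$ does not depend on the
solution we started from. In terms of the $\QQ$-Brownian motion
$\widehat W:=W+\int_0^\cdot\theta(Z)\,dt$ on $[0,T]$, we have
$$
\frac{d\PP}{d\QQ}=\exp\Big(\int_0^T\theta(Z)\cdot d\widehat W-\frac12A(T)\Big),
\qquad
d\widehat W=\one_{\{Z\in S\}}(s\sigma)^{-1}(Z)\big(dZ-b(Z)\,dt\big).
$$
The second identity holds because no time is spent in $\partial S$. These formulas
show that the joint law of $Z|_{[0,T]}$ and $d\PP/d\QQ$ under $\QQ$ is determined
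by the law of $Z|_{[0,T]}$ under $\QQ$. Hence so is the law of $Z|_{[0,T]}$ under
$\PP$. As $T$ is arbitrary, uniqueness follows.

Now let $\tau$ be a stopping time, and let $B\in\cF_\tau$ satisfy
$B\subseteq\{\tau<\infty\}$ and $\PP(B)>0$. Under $\PP(\,\cdot\,|B)$, the pair
$(Z(\tau+\cdot),W(\tau+\cdot)-W(\tau))$ is a weak solution of \eqref{eq:singular}.
By Theorem \ref{thm:Existence}, the uniqueness just proved, and (F1),
$$
\PP\big(Z(\tau+\cdot)\in\Gamma\,\big|\,B\big)
=\EE\big[\PP^{Z(\tau)}(\Gamma)\,\big|\,B\big]
$$
for every Borel set $\Gamma$ of paths. Since $B$ is arbitrary, this is the strong
Markov property.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABBP}
S.~R. Athreya, M.~T. Barlow, R.~F. Bass, and E.~A. Perkins, \emph{Degenerate
stochastic differential equations and super-Markov chains}, Probab. Theory Related
Fields \textbf{123} (2002), 484--520.

\bibitem{ABP}
S.~R. Athreya, R.~F. Bass, and E.~A. Perkins, \emph{H\"older norm estimates for
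elliptic operators on finite and infinite-dimensional spaces}, Trans. Amer. Math.
Soc. \textbf{357} (2005), 5001--5029.

\bibitem{BP}
R.~F. Bass and E.~A. Perkins, \emph{Degenerate stochastic differential equations
with H\"older continuous coefficients and super-Markov chains}, Trans. Amer. Math.
Soc. \textbf{355} (2003), 373--405.

\bibitem{EM}
C.~L. Epstein and R.~Mazzeo, \emph{Degenerate diffusion operators arising in
population biology}, Ann. of Math. Stud., vol. 185, Princeton University Press,
2013.

\bibitem{EP}
C.~L. Epstein and C.~A. Pop, \emph{The Feynman--Kac formula and Harnack inequality
for degenerate diffusions}, Ann. Probab. \textbf{45} (2017), 3336--3384.

\bibitem{EK}
S.~N. Ethier and T.~G. Kurtz, \emph{Markov processes: characterization and
convergence}, Wiley, 1986.

\bibitem{Kallenberg}
O.~Kallenberg, \emph{Foundations of modern probability}, 2nd ed., Springer, 2002.

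\bibitem{Krylov}
N.~V. Krylov, \emph{On time inhomogeneous stochastic It\^o equations with drift in
$L_{d+1}$}, Ukrainian Math. J. \textbf{72} (2021); numbering as in
arXiv:2005.08831.

\bibitem{Lunardi}
A.~Lunardi, \emph{An interpolation method to characterize domains of generators of
semigroups}, Semigroup Forum \textbf{53} (1996), 321--329.

\bibitem{PopSchauder}
C.~A. Pop, \emph{$C^0$-estimates and smoothness of solutions to the parabolic
equation defined by Kimura operators}, J. Funct. Anal. \textbf{272} (2017), 47--82.

\bibitem{Pop}
C.~A. Pop, \emph{Existence, uniqueness and the strong Markov property of solutions
to Kimura diffusions with singular drift}, Trans. Amer. Math. Soc. \textbf{369}
(2017), 5543--5579; statements and numbering as in arXiv:1406.0745 (June 2014).

\bibitem{Priola}
E.~Priola, \emph{On weak uniqueness for some degenerate SDEs by global $L^p$
estimates}, Potential Anal. \textbf{42} (2015), 247--281; arXiv:1305.7174.

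\bibitem{RY}
D.~Revuz and M.~Yor, \emph{Continuous martingales and Brownian motion}, 3rd ed.,
Springer, 1999.

\bibitem{Ruf}
J.~Ruf, \emph{The martingale property in the context of stochastic differential
equations}, Electron. Commun. Probab. \textbf{20} (2015); arXiv:1306.0218.

\bibitem{SV}
D.~W. Stroock and S.~R.~S. Varadhan, \emph{Multidimensional diffusion processes},
Springer, 1979.

\end{thebibliography}

\end{document}
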